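\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{tmain}{Theorem \ref{thmmain}}
\newtheorem*{tcor}{Corollary \ref{cormain}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Minors Do Not Cut Out Cactus Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M12, 14N07}
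\keywords{Catalecticant matrices, secant varieties, cactus schemes}

\begin{abstract}
Sidman and Smith conjectured that the secant varieties of a sufficiently ample embedding have determinantal ideals. Known counterexamples force one to replace the secant variety by the cactus variety, and then by the cactus scheme. For Veronese embeddings of high degree, the $r$-th cactus scheme agrees with the scheme of catalecticants of rank at most $r$ wherever the rank equals $r$. We prove that the agreement does not extend to the points of lower rank. More generally, for every smooth projective variety of dimension at least $870$, every $r\geq 6945$ and every sufficiently ample embedding, the cactus scheme has an equation which is not even integral over the ideal generated by the rank conditions coming from all matrices of linear forms.
\end{abstract}

\maketitle

\section{Introduction}

If a linear functional $\varphi$ on polynomials is a combination of $r$ evaluations, then the matrix $(\varphi(fg))_{f,g}$ has rank at most $r$. In one variable this observation accounts for all the equations of secant varieties. For instance, the $3\times 3$ minors of
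\[\left[\begin{array}{cccc}
z_0&z_1&z_2&z_3\\ z_1&z_2&z_3&z_4\\ z_2&z_3&z_4&z_5
\end{array}\right]\]
generate the ideal of the variety of lines secant to a rational normal quintic. In several variables the corresponding matrices are the catalecticants. Pucci \cite{pucci} showed that their $2\times2$ minors generate the ideal of the Veronese variety, and Raicu \cite{raicu}, building on work of Kanev, showed that the $3\times 3$ minors of any middle catalecticant generate the ideal of its secant line variety. Sidman and Smith \cite{SS} conjectured that all secant varieties of sufficiently ample embeddings have determinantal ideals. In characteristic zero, Agostini and Park \cite{AP} have proved this for smooth curves and surfaces, and for secant lines to any smooth variety.

Two obstructions to the general conjecture come from the Hilbert scheme of points. First, the minors vanish on the span of every subscheme of length $r$, smoothable or not. As a set they define the \defi{cactus variety}, which may be larger than the secant variety \cite{BB,BBF}. Second, families of subschemes over a non-reduced base give the cactus variety a natural scheme structure. This \defi{cactus scheme} $\mf K_r$ was introduced by Buczy\'nski and Keneshlou \cite{BK} (see Section~\ref{subcactus}), and Oszer \cite[Corollary~7.7]{oszer} showed that it can be non-reduced.

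The cactus scheme absorbs both obstructions. By \cite[Theorem~1.1]{BK}, for $r\leq i\leq d-r$ it coincides with the scheme of $(r+1)\times(r+1)$ minors of the $i$-th catalecticant on the open set where this matrix has rank exactly $r$. The points of smaller rank are not treated there, so what remains of the conjecture for projective space is the following.

\begin{question}\label{que}
Write $\Upsilon_r^{i,d-i}$ for the scheme defined by the $(r+1)\times(r+1)$ minors of the $i$-th catalecticant of forms of degree $d$ on $\bb P^n$. Is it true that
\[\Upsilon_r^{i,d-i}=\mf K_r(\bb P^n,\mc O(d))\]
when $i$ and $d-i$ are sufficiently large?
\end{question}

We show that the answer is negative, and that using other matrices does not help. Let $M$ be a matrix of linear forms whose generic rank along $X\subset\bb P(H^0(X,L)^*)$ is $k(M)$. Its minors of size $k(M)r+1$ vanish on the span of any $r$ points of $X$. We let
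\[\mf d_r(X,L)=\sum_M I_{k(M)r+1}(M)\subset \Sym H^0(X,L)\]
be the ideal generated by all these minors, as $M$ varies. It contains the equations coming from catalecticants and from Young flattenings. For smooth $X$ it vanishes on the cactus variety \cite{barriers}.

\begin{tmain}
Let $X$ be a smooth projective variety of dimension at least $870$ over an algebraically closed field, let $r\geq 6945$, and let $L$ be sufficiently ample. There exist a form $F$ vanishing on $\mf K_r(X,L)$ and a parametrized line $\theta_t=\theta_0+t\theta_1$ in $H^0(X,L)^*$, with $\theta_0\neq0$, such that:
\begin{enumerate}
\item every element of $\mf d_r(X,L)$ vanishes at $\theta_t$ modulo $t^4$;
\item $F(\theta_t)\not\equiv 0$ modulo $t^4$.
\end{enumerate}
In particular $F$ is not integral over $\mf d_r(X,L)$, even locally at $[\theta_0]$.
\end{tmain}

\begin{tcor}
Let $n\geq 870$ and $r\geq 6945$. For $d$ sufficiently large and all $r\leq i\leq d-r$ there is a strict inclusion
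\[\mf K_r(\bb P^n,\mc O(d))\subsetneq\Upsilon_r^{i,d-i},\]
and $\Upsilon_r^{i,d-i}$ has an embedded component supported in $\Upsilon_{r-1}^{i,d-i}$.
\end{tcor}

The two constants come from an example chosen so that it can be checked by hand, and we do not expect them to be sharp. We do not decide Question~\ref{que} in smaller dimensions, and we give no effective bound on $L$.

The main tool is a way of turning a syzygy among $r\times r$ minors into an equation of $\mf K_r$. Near a functional of rank $r-1$ there are approximate multiplication operators $X_1,X_2,\dots$, whose commutators are combinations of $r\times r$ minors. From the syzygy $\tr[X_2,X_3]=0$ the construction produces an equation with leading term
\[\tr(X_1[X_2,X_3]).\]
This is the function whose critical locus is the Hilbert scheme of points of $\bb A^3$; see \cite{DS} for the case of four points, which is the one we use. On a suitable line it has order three, while the commutators have order two and the $(r+1)\times(r+1)$ minors have order at least four. The trace over the whole algebra is useless, because the $X_i$ are self-adjoint and it vanishes identically. We therefore take the trace over a quotient of length four which persists under all deformations. This persistence comes from the method of trivial negative tangents of Iarrobino and Emsalem \cite{IE} and Jelisiejew \cite{jel}. The use of traces to produce relations among obstructions goes back to Mukai \cite{mukai}.

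The paper is organized as follows. Section~\ref{secpre} contains the definitions and some linear algebra. In Section~\ref{secsyz} we pass from syzygies to equations. In Section~\ref{secex} we construct a quartic in $870$ variables and determine its negative tangents, and in Section~\ref{sectrace} we find the syzygy that it carries. Section~\ref{secmain} answers Question~\ref{que}.

\section{Preliminaries}\label{secpre}

Throughout, $K$ is an algebraically closed field of any characteristic, and all algebras are commutative.

\subsection{Catalecticant forms}

Let $P$ be a polynomial ring over $K$ in finitely many variables, and let $R$ be a $K$-algebra. An \defi{$R$-valued functional} is a $K$-linear map $\varphi:P\to R$, which we extend $R$-linearly to $P_R=P\otimes R$. Such functionals are the $R$-points of the polynomial ring $\mc S=\Sym_K(P)$. The \defi{catalecticant form} of $\varphi$ is $(f,g)\mapsto\varphi(fg)$, and $I_j(\varphi)\subset R$ denotes the ideal of its $j\times j$ minors. For $R=K$, the \defi{rank} of $\varphi$ is the rank of this form.

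Suppose that $\mc B\subset P$ is a set of $\rho$ elements whose Gram matrix $(\varphi(bb'))$ is invertible. We then have an orthogonal decomposition
\[P_R=R\mc B\oplus Z,\]
and we write $\pi$ for the projection onto $R\mc B$. Set
\begin{equation}\label{eqJN}
J=I_{\rho+1}(\varphi),\qquad N=\{f\in P_R:\varphi(fP_R)\subset J\}.
\end{equation}
We write $Z\cdot Z$ for the set of sums of products of two elements of $Z$.

\begin{lemma}\label{lemschur}
We have $J=\varphi(Z\cdot Z)$ and $N=Z+JP_R$. The set $N$ is an ideal, and $P_R/N$ is a free $R/J$-module with basis $\mc B$, on which the catalecticant form is nondegenerate. The formation of this algebra commutes with base change.
\end{lemma}

\begin{proof}
The form is block diagonal with an invertible block of size $\rho$, so $J$ is generated by the entries of the other block. Hence $Z+JP_R\subset N$. If $f\in N$, then pairing with $\mc B$ shows that $\pi f\in J\mc B$, which gives the reverse inclusion. The remaining assertions follow.
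\end{proof}

\begin{definition}
A functional $\varphi$ has \defi{length at most $r$} if it is a composition $P_R\to A\to R$, where $A$ is an $R$-algebra generated by $r$ elements as an $R$-module, the first map is an $R$-algebra homomorphism, and the second is $R$-linear. We let $\mf a_r\subset\mc S$ be the ideal of polynomials vanishing at all functionals of length at most $r$, over all $R$.
\end{definition}

Having length at most $r$ is preserved by scaling, so $\mf a_r$ is homogeneous. It is also preserved by base change, and by arbitrary products of triples $(R,A,\varphi)$. Choose for each polynomial outside $\mf a_r$ a functional of length at most $r$ at which it is nonzero, and take their product. The result is a single functional of length at most $r$, with values in some ring $R^u$, such that
\begin{equation}\label{equniv}
\mf a_r=\ker(\mc S\to R^u).
\end{equation}

\subsection{Cactus schemes}\label{subcactus}

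Let $L$ be a very ample line bundle on a projective variety $X$, and let $R$ be a finite local $K$-algebra. An $R$-point of $\bb P(H^0(X,L)^*)$ is represented by a surjection $\theta:H^0(X,L)\otimes R\to R$. Consider the points for which $\theta$ factors $R$-linearly through $H^0(Y,L|_Y)$, for some closed subscheme $Y\subset X\times\Spec R$ whose closed fiber is finite of length at most $r$. The \defi{cactus scheme} $\mf K_r(X,L)$ is the smallest closed subscheme through which all such points factor.

As in \cite{BK}, the family $Y$ need not be flat. Using only flat families gives the flat cactus scheme of \cite{BK}. It is contained in $\mf K_r(X,L)$, so our results apply to it as well. At a point as above each catalecticant factors through an $R$-module with $r$ generators, and therefore $\mf K_r(\bb P^n,\mc O(d))\subset\Upsilon_r^{i,d-i}$.

A statement holds for \defi{sufficiently ample} $L$ if there is a line bundle $L_0$ such that it holds whenever $L\otimes L_0^{-1}$ is ample.

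\section{From Syzygies to Equations}\label{secsyz}

Fix a $K$-valued functional of rank $r-1$, and a set $\mc B$ of $r-1$ polynomials with invertible Gram matrix. Let $\mc O$ be the henselization of $\mc S$ at the corresponding maximal ideal, and let $\varphi:P\to\mc O$ be the tautological functional. Define $Z$, $J=I_r(\varphi)$ and $N$ as in \eqref{eqJN}. Since $\varphi(N^2)=J$, an element of $N^2$ killed by $\varphi$ amounts to a syzygy among $r\times r$ minors.

\begin{proposition}\label{propsyz}
If $\Theta\in N^2$ and $\varphi(\Theta)=0$, then
\[\varphi(a\Theta)\in\mf a_r\mc O+J^2\quad\text{for all }a\in P.\]
\end{proposition}

\begin{proof}
We have $\varphi(JN)\subset J^2$, and $JN$ is an ideal of $P_{\mc O}$. By Lemma~\ref{lemschur}, $\Theta$ is congruent modulo $JN$ to some $\Theta_1\in Z\cdot Z$. Then $\varphi(\Theta_1)\in J^2$, so $\varphi(\Theta_1)=\varphi(\Theta_2)$ for some $\Theta_2\in J(Z\cdot Z)\subset JN$. Replacing $\Theta$ with $\Theta_1-\Theta_2$ changes $\varphi(a\Theta)$ by an element of $J^2$. We may thus assume that $\Theta\in Z\cdot Z$, and we show that in this case $\varphi(a\Theta)\in\mf a_r\mc O$.

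The ring $\mc O$ is flat over $\mc S$, so by \eqref{equniv} the kernel of $\mc O\to R^u\otimes_{\mc S}\mc O$ is $\mf a_r\mc O$. It suffices to prove that $\varphi(a\Theta)$ vanishes in each localization $R$ of $R^u\otimes_{\mc S}\mc O$ at a prime. Over $R$ the functional $\varphi$ has length at most $r$, say it factors through $\psi:A\to R$. The image of $\mc B$ has invertible Gram matrix, so there is an orthogonal decomposition $A=R\mc B\oplus A'$ with $R\mc B$ free of rank $r-1$. By Nakayama's lemma $A'$ is generated by one element $y$.

Now $Z$ maps into $A'$, so $\Theta$ maps to $cy^2$ for some $c\in R$. Write the component of $ay$ in $A'$ as $\chi y$, with $\chi\in R$. Then in $R$ we have
\[\varphi(a\Theta)=c\,\psi(ay\cdot y)=\chi c\,\psi(y^2)=\chi\,\varphi(\Theta)=0.\qedhere\]
\end{proof}

\section{A Quartic in $870$ Variables}\label{secex}

\subsection{Three cubics}

Let $\Pi=\{(j,j^2):1\leq j\leq 15\}\subset\bb F_{17}^2$, and partition it into sets $\Pi_1,\Pi_2,\Pi_3$ of size five. The set
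\[\Omega=\bb F_{17}^2\times\{0,1,2\}\]
has $m=867$ elements, which we call \defi{points}; they are arranged in three \defi{layers}. The \defi{triples of color $i$} are the sets
\[\lambda(w,s)=\{(w,0),\ (w+s,1),\ (w+2s,2)\},\qquad w\in\bb F_{17}^2,\ s\in\Pi_i.\]
Two distinct points are \defi{adjacent} if they lie in a common triple. This triple is then unique. Each point lies in five triples of each color, and points in the same layer are never adjacent.

\begin{lemma}\label{lemnbr}
Two distinct points have at most two common neighbors.
\end{lemma}

\begin{proof}
The common neighbors of $(w,i)$ and $(w',i')$ in a layer $i''\neq i,i'$ correspond to the solutions $s,s'\in\Pi$ of $\alpha s+\beta s'=w'-w$, where $\alpha=i''-i$ and $\beta=i'-i''$. If $i=i'$, there are two choices of $i''$. For each of them the nonzero difference $s-s'$ is prescribed, and it determines $s$ and $s'$. If $i\neq i'$, there is one choice of $i''$. Eliminating $s'$ leaves a quadratic equation for the first coordinate of $s$, with leading coefficient $\alpha(\alpha+\beta)/\beta\neq0$.
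\end{proof}

We regard the points as the variables of a polynomial ring $K[\Omega]$, and identify a triple with the product of its points. Let $\kappa_i:K[\Omega]\to K$ take the value $1$ on the triples of color $i$, and $0$ on all other monomials. Put
\[Q=\{q\in K[\Omega]_2:\kappa_i(qp)=0\text{ for all }p\in\Omega\text{ and }i=1,2,3\}.\]
This space contains $ab$ whenever $a,b$ are not adjacent, including when $a=b$. It also contains $ab-a'b'$ whenever $abp$ and $a'b'p$ are triples of the same color. By a \defi{constant field} we mean a $K$-linear combination of the derivations $\partial/\partial p$. The next lemma is an analogue for three cubics of the small tangent space condition of \cite{IE,szaf}.

\begin{lemma}\label{lemcubics}
The ideal $(Q)$ contains all forms of degree four, and $(Q)^2$ contains all forms of degree five. Every linear functional $\psi$ on $K[\Omega]_4$ which kills $Q\cdot Q$ equals $\sum_i\kappa_i\circ\partial_i$ for some constant fields $\partial_1,\partial_2,\partial_3$.
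\end{lemma}

\begin{proof}
\emph{Step 1: a quartic monomial which is not divisible by a triple lies in $Q\cdot Q$.} Any quartic monomial can be written as $abcd$ with $c,d$ in the same layer. Then $cd\in Q$, which proves the first assertion of the lemma. If $a,b$ are not adjacent, we are done. Otherwise let $abp$ be a triple; by hypothesis $p\neq c,d$. The five triples of this color through $p$ are disjoint away from $p$. By Lemma~\ref{lemnbr}, one of them, say $a'b'p$, has neither $a'$ nor $b'$ adjacent to $c$ or to $d$. Hence
\[abcd=(ab-a'b')(cd)+(a'c)(b'd)\in Q\cdot Q.\]

\emph{Step 2: degree five.} By Step 1, it suffices to find in each quintic monomial a quartic divisor which is not divisible by a triple. This is clear if no triple divides the monomial. If exactly one does, remove a point of it which has exponent one. If two do, the monomial is $p\cdot ab\cdot a'b'$ with $abp$ and $a'b'p$ triples, and we remove $p$.

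\emph{Step 3: if two triples $\lambda=abc$ and $\lambda'=a'b'c$ of the same color avoid the point $d$, then $\psi(\lambda d)=\psi(\lambda'd)$.} This is clear if $cd\in Q$. Otherwise let $cdp$ be a triple, and let $c'd'p$ be another triple of the same color as $cdp$. We have
\[\psi\big((ab-a'b')(cd-c'd')\big)=0.\]
A triple dividing $abc'd'$ would contain $a,b$ or $c',d'$. This would force $c\in\{c',d'\}$ or $p\in\{a,b\}$. The first is false, and the second gives $\lambda=cdp$, which is also false. So $\psi(abc'd')=0$ by Step 1, and likewise $\psi(a'b'c'd')=0$. The claim follows.

\emph{Step 4: for $d\notin\lambda$, the value $\psi(\lambda d)$ depends only on $d$ and on the color of $\lambda$.} Take distinct $s,s'\in\Pi_i$ and put $\delta=s-s'$. The triples $\lambda(w+\delta,s')$ and $\lambda(w+2\delta,s')$ are disjoint, so one of them avoids $d$. Each meets both $\lambda(w,s)$ and $\lambda(w+\delta,s)$. By Step 3, the last two triples give the same value if both avoid $d$. For fixed $s$ only one $w$ is excluded, and two of the differences $\delta$ form a basis of $\bb F_{17}^2$. A $17\times17$ toroidal grid remains connected when a vertex is removed, so the value is independent of $w$. It is independent of $s\in\Pi_i$ because $\lambda(w,s)$ meets $\lambda(w,s')$.

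\emph{Step 5.} The functional $\kappa_i\circ\partial/\partial p$ kills $Q\cdot Q$ by the Leibniz rule. Its value at $\lambda d$, where $d\notin\lambda$, is $1$ if $\lambda$ has color $i$ and $d=p$, and is $0$ otherwise. By Step 4 we can subtract a combination of these functionals and assume that $\psi(\lambda d)=0$ whenever $d\notin\lambda$. The only monomials left are the $d^2ab$ with $dab$ a triple. Choose other triples $a_1a_2b$ and $b_1b_2a$ of the same color. In
\[(da-a_1a_2)(db-b_1b_2)=d^2ab-(b_1b_2a)d-(a_1a_2b)d+a_1a_2b_1b_2,\]
$\psi$ kills the left side and the two middle terms. It kills the last term by Step 1, since $b\notin\{b_1,b_2\}$ and $a\notin\{a_1,a_2\}$. Thus $\psi=0$.
\end{proof}

\subsection{A line of functionals}

From now on
\[P=K[x_1,x_2,x_3]\otimes K[\Omega],\]
a polynomial ring in $870$ variables. Indices in $\{1,2,3\}$ are read modulo $3$. The \defi{weight} of a monomial is its degree in the variables from $\Omega$. Define $\gamma_i:K[x_1,x_2,x_3]\to K[t]$ by $\gamma_i(x_i)=1$, $\gamma_i(x_{i-1}^2)=t$, and $\gamma_i=0$ on all other monomials. Our line of functionals is
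\[\omega_t=\gamma_1\otimes\kappa_1+\gamma_2\otimes\kappa_2+\gamma_3\otimes\kappa_3.\]
It is supported in weight three, and $\omega_0$ is the quartic of the title of this section.

Choose a triple $h_i$ of each color $i$. For each $i$ and $p\in\Omega$, choose a monomial $q_{i,p}$ such that $q_{i,p}\,p$ is a triple of color $i$. Let $\mc B$ consist of the monomials
\[1,\ x_i;\qquad p,\ x_ip;\qquad q_{i,p},\ x_1q_{1,p};\qquad h_i,\ x_1h_1\qquad(1\leq i\leq 3,\ p\in\Omega).\]
Their number is $\rho=8(m+1)=6944$.

\begin{lemma}\label{lemline}
The Gram matrix of $\mc B$ for $\omega_t$ is the permutation matrix of the involution
\[1\leftrightarrow x_1h_1,\qquad x_i\leftrightarrow h_i,\qquad p\leftrightarrow x_1q_{1,p},\qquad x_ip\leftrightarrow q_{i,p},\]
and $I_{\rho+1}(\omega_t)\subset(t^2)$. In particular $\omega_0$ has rank $\rho$.
\end{lemma}

\begin{proof}
The first statement follows from the definitions, since $\gamma_1(x_1x_i)=0$ for all $i$. Modulo $t^2$, the functional $\omega_t$ kills the ideal generated by the $x_ix_j$ with $i\neq j$ and the $x_i^2-tx_{i+1}$. In the quotient by this ideal, the parts of weight $0$ and $1$ have $4$ and $4m$ generators. The form pairs weight $j$ with weight $3-j$, so its minors of size greater than $2(4+4m)=\rho$ vanish modulo $t^2$.
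\end{proof}

\subsection{Negative tangents}

Let $I\subset P$ be the kernel of the catalecticant form of $\omega_0$. This ideal is homogeneous for both weight and degree. It contains $Q$, $(x_1,x_2,x_3)^2$, all forms of degree five, and the elements
\begin{equation}\label{eqI}
x_iq_{j,p},\qquad x_iq_{i,p}-x_jq_{j,p}\qquad(i\neq j,\ p\in\Omega).
\end{equation}
Let $G\simeq\bb G_a^{4m}$ be the group of automorphisms of $P$ that fix the $x_i$ and send
\[p\longmapsto p+c_{p,0}+c_{p,1}x_1+c_{p,2}x_2+c_{p,3}x_3\qquad(p\in\Omega).\]
Its Lie algebra $\mf g$ is spanned by the derivations $\partial/\partial p$ and $x_i\,\partial/\partial p$. For each $i$ and $p$, choose a triple $\lambda_{i,p}$ of color $i$ avoiding $p$. Let $H\subset P$ be the span of the $4m$ monomials $\lambda_{i,p}\,p$ and $x_1\lambda_{1,p}\,p$, all of weight four. If $\xi\in\mf g$ has coordinates $c_{p,i}$, then the values of $\omega_0\circ\xi$ on these monomials are $c_{p,i}$ and $c_{p,0}$ respectively. Therefore
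\begin{equation}\label{eqslice}
\mf g\longrightarrow H^*,\quad \xi\longmapsto(\omega_0\circ\xi)|_H,\quad\text{is an isomorphism.}
\end{equation}

\begin{proposition}\label{proptnt}
Every monomial of weight at least four lies in $H+I^2$.
\end{proposition}

\begin{proof}
For weight at least five this follows from Lemma~\ref{lemcubics}. Let $\psi$ be a functional supported in weight four which kills $I^2$. By \eqref{eqslice}, it suffices to show that $\psi=\omega_0\circ\xi$ for some $\xi\in\mf g$.

By Lemma~\ref{lemcubics}, $\psi$ kills $(x_1,x_2,x_3)^2K[\Omega]_4$, and there are constant fields $\partial_{ij}$ such that for all $h\in K[\Omega]_4$,
\[\psi(h)=\sum_j\kappa_j(\partial_{0j}h),\qquad\psi(x_ih)=\sum_j\kappa_j(\partial_{ij}h)\quad(i=1,2,3).\]
For $q\in Q$, the Leibniz rule shows that $\psi(x_iq_{j,p}\,q)$ is the coefficient of $p$ in $\partial_{ij}q$. Multiplying the elements \eqref{eqI} by $Q$, we find that $\partial_{ij}$ and $\partial_{ii}-\partial_{jj}$ kill $Q$ for distinct $i,j\in\{1,2,3\}$. A constant field that kills $Q$ is zero, since $Q$ contains the product of any two distinct points of one layer. Hence $\psi=\omega_0\circ\xi$ with $\xi=\partial_{11}+\sum_jx_j\partial_{0j}$.
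\end{proof}

\section{The Trace of a Commutator}\label{sectrace}

The functionals that vanish on $H$ are the points of $\Sym(P/H)$. Let $\mc O_H$ be the localization of this ring at $\omega_0$, and in this section let $\varphi$ be its tautological functional. Let $\pi$, $J_H=I_{\rho+1}(\varphi)$ and $N_H$ be attached to $\varphi$ and $\mc B$ as in \eqref{eqJN}. Since $\omega_t(H)=0$, we can specialize $\varphi$ to $\omega_t$ by a homomorphism $\mc O_H\to K[t]_{(t)}$.

Define operators $X_1,X_2,X_3$ on $\mc O_H\mc B$ by $X_ib=\pi(x_ib)$. They are self-adjoint for the catalecticant form. Let $E$ be the coordinate projection onto the span of $\mc B_0=\{1,x_1,x_2,x_3\}$.

\begin{lemma}\label{lemtriangular}
The entries of $EX_i(1-E)$ lie in $J_H$.
\end{lemma}

\begin{proof}
We pass to a noetherian subring. Let $(\mc O',\mf m)$ be the localization at $\omega_0$ of $\Sym(P_{\leq10}/H)$, where subscripts refer to degree. It contains the entries of the $X_i$. Let $J'\subset\mc O'$ be the ideal generated by
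\[\varphi\big((f-\pi f)(g-\pi g)\big),\qquad f,g\in P_{\leq5}.\]
These elements lie in $J_H$.

Grade $\Sym(P_{\leq 10}/H)$ by giving $\varphi(f)$ the grade $\wt(f)-3$ for each monomial $f$. The maximal ideal of $\omega_0$ is homogeneous, the Gram determinant of $\mc B$ has grade zero, and $J'$ has homogeneous generators. So the rings $\mc O'/(J'+\mf m^j)$ are graded. By Cramer's rule, the coefficient of $c\in\mc B$ in $X_ib$ has grade $\wt(b)-\wt(c)$. The entries in question therefore have positive grade.

If $f,g\in I_{\leq5}$, then $\pi f$ and $\pi g$ have coefficients in $\mf m$, so $\varphi(fg)\in J'+\mf m^2$. Since $I$ is generated in degrees at most five, these products $fg$ span $(I^2)_{\leq10}$. The cotangent space of $\mc O'/J'$ is thus a quotient of $P_{\leq10}/(H+(I^2)_{\leq10})$, and by Proposition~\ref{proptnt} it has no part of positive grade. The same is then true of every $\mc O'/(J'+\mf m^j)$. By Krull's intersection theorem, our entries lie in $J'$.
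\end{proof}

\begin{proposition}\label{proptrace}
There exists $\Theta\in N_H^2$ such that $\varphi(\Theta)=0$, and such that $\varphi(x_1\Theta)$ specializes to $-t^3$ at $\omega_t$.
\end{proposition}

\begin{proof}
For $b\in\mc O_H\mc B$ put $w_i(b)=x_ib-X_ib\in N_H$. By orthogonality,
\[\varphi\big(w_i(b')w_j(b)\big)=\varphi(x_ix_jb'b)-\varphi(b'\cdot X_iX_jb).\]
Let $(b^*)$ be the basis of $\mc O_H\mc B$ dual to $\mc B$, and set
\[\Theta_0=\sum_{b\in\mc B_0}\big(w_3(b^*)w_2(b)-w_2(b^*)w_3(b)\big)\in N_H^2.\]
The commutator of $EX_2E$ and $EX_3E$ has trace zero, so
\[\varphi(\Theta_0)=\tr\big(E[X_2,X_3]\big)=\tr\big(EX_2(1-E)X_3E\big)-\tr\big(EX_3(1-E)X_2E\big).\]
By Lemma~\ref{lemtriangular} this lies in $\mf pJ_H$, where $\mf p$ is the ideal generated by the entries of the matrices $(1-E)X_iE$. By Lemma~\ref{lemschur} there is $\Theta_1\in\mf pN_H^2$ with $\varphi(\Theta_1)=\varphi(\Theta_0)$. We take $\Theta=\Theta_0-\Theta_1$.

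Now specialize to $\omega_t$. The $X_i$ then preserve weight, so $\mf p$ and $\Theta_1$ become zero. By Lemma~\ref{lemline} we have $x_j^*=h_j$, $w_i(1)=0$, and
\[w_i(x_j)=x_ix_j-t\delta_{ij}x_{i+1},\qquad w_i(h_j)=x_ih_j-\delta_{ij}x_1h_1-t\delta_{j,i+1}h_i.\]
The functional $\omega_t$ kills $(x_1,x_2,x_3)^3$, so only the last term of each expression contributes to $\omega_t(x_1\Theta_0)$. In $w_3(h_j)w_2(x_j)$ the two last terms are never both nonzero. In $w_2(h_j)w_3(x_j)$ they are both nonzero exactly when $j=3$. Therefore
\[\omega_t(x_1\Theta_0)=-\omega_t\big(x_1\cdot th_2\cdot tx_1\big)=-t^2\gamma_2(x_1^2)=-t^3.\qedhere\]
\end{proof}

\section{Cactus Schemes and Minors}\label{secmain}

We can now answer Question~\ref{que}.

\begin{theorem}\label{thmmain}
Let $X$ be a smooth projective variety of dimension at least $870$ over $K$, let $r\geq 6945$, and let $L$ be sufficiently ample. There exist a form $F$ vanishing on $\mf K_r(X,L)$ and a parametrized line $\theta_t=\theta_0+t\theta_1$ in $H^0(X,L)^*$, with $\theta_0\neq0$, such that:
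\begin{enumerate}
\item every element of $\mf d_r(X,L)$ vanishes at $\theta_t$ modulo $t^4$;
\item $F(\theta_t)\not\equiv 0$ modulo $t^4$.
\end{enumerate}
In particular $F$ is not integral over $\mf d_r(X,L)$, even locally at $[\theta_0]$.
\end{theorem}

\begin{corollary}\label{cormain}
Let $n\geq 870$ and $r\geq 6945$. For $d$ sufficiently large and all $r\leq i\leq d-r$ there is a strict inclusion $\mf K_r(\bb P^n,\mc O(d))\subsetneq\Upsilon_r^{i,d-i}$, and $\Upsilon_r^{i,d-i}$ has an embedded component supported in $\Upsilon_{r-1}^{i,d-i}$.
\end{corollary}

\begin{proof}
A catalecticant has rank one on the Veronese variety, so its $(r+1)\times(r+1)$ minors lie in $\mf d_r$. By Theorem~\ref{thmmain}, $\theta_t$ defines a $K[t]/(t^4)$-point of $\Upsilon_r^{i,d-i}$ which is not a point of $\mf K_r$. By \cite[Theorem~1.1]{BK}, the flat cactus scheme agrees with $\Upsilon_r^{i,d-i}$ outside $\Upsilon_{r-1}^{i,d-i}$, and hence so does $\mf K_r$. The ideal sheaf of $\mf K_r$ in $\Upsilon_r^{i,d-i}$ is thus nonzero and supported in $\Upsilon_{r-1}^{i,d-i}$. This set contains no irreducible component of $\Upsilon_r^{i,d-i}$, because adding a nonzero multiple of a general evaluation to any of its points raises the rank by one.
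\end{proof}

We first prove an affine version of the theorem. Write $r=\rho+1+\ell$ with $\ell\geq0$. Choose points $z_1,\dots,z_\ell\in\Spec P$ whose $x_1$-coordinates $\zeta_1,\dots,\zeta_\ell\in K$ are distinct and nonzero. Let $e_0=\prod_j(x_1-\zeta_j)$, choose $u\in K[x_1]$ with $ue_0^2\equiv1$ modulo $x_1^3$, and define
\[\eta_t(f)=\omega_t(uf)+\sum_{j=1}^{\ell}f(z_j).\]
Then $\eta_t(e_0^2f)=\omega_t(f)$ for all $f$. The functional $\eta_t$ factors through the finite quotient $C=P/P_{\geq6}\times K^\ell$ of $P$, and $u$ is a unit in the first factor. By Lemma~\ref{lemline}, $\eta_0$ has rank $r-1$ and $I_r(\eta_t)\subset(t^2)$.

\begin{proposition}\label{propaffine}
There is a homogeneous $F_0\in\mf a_r$ with $F_0(\eta_t)\not\equiv0$ modulo $t^4$.
\end{proposition}

\begin{proof}
Let $\mc O,\varphi,J,N$ be as in Section~\ref{secsyz}, for the functional $\eta_0$. Specializing $\varphi$ to $\eta_t$ gives a homomorphism $\nu:\mc O\to K[t]/(t^4)$ with $\nu(J)\subset(t^2)$. It is surjective, since $\eta_t(e_0^2x_1^2h_2)=t$.

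We begin by removing the $\ell$ extra points. As $\mc O/J$ is henselian, the finite free algebra of Lemma~\ref{lemschur} splits in the same way as its closed fiber:
\[P_{\mc O}/N=A_0\times(\mc O/J)^\ell,\]
where $A_0$ is local and free of rank $\rho$. Let $\xi_j\in\mc O$ lift the image of $x_1$ in the $j$-th copy of $\mc O/J$. After base change by $\nu$, the algebra is the one attached to $\eta_t$. It is then a quotient of $C\otimes K[t]/(t^4)$, so $\nu(\xi_j)\equiv\zeta_j$ modulo $\nu(J)$. Changing $\xi_j$ by an element of $J$, we may assume that $\nu(\xi_j)=\zeta_j$. The polynomial $e=\prod_j(x_1-\xi_j)$ is a unit in $A_0$ and is zero in the other factors. The functional $f\mapsto\varphi(e^2f)$ specializes under $\nu$ to $\omega_t$.

Next we move this functional so that it vanishes on $H$. By \eqref{eqslice} and Hensel's lemma, there is a unique $g\in G(\mc O)$, congruent to the identity modulo the maximal ideal, such that
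\[\varphi'(f)=\varphi\big(e^2g(f)\big)\]
vanishes on $H$. The same uniqueness over $K[t]/(t^4)$ shows that $\nu(g)$ is the identity, so $\nu\circ\varphi'=\omega_t$. The functional $\varphi'$ defines a local homomorphism $\iota:\mc O_H\to\mc O$.

Modulo $J$, the catalecticant form of $\varphi'$ is the pullback of the nondegenerate form $(a,b)\mapsto\varphi(e^2ab)$ on $A_0$ along the surjection $P_{\mc O}\xrightarrow{g}P_{\mc O}\to A_0$. Since $A_0$ has rank $\rho$, we get $\iota(J_H)\subset J$. If $f\in N_H$, then $\iota f$ lies in the kernel of this form, so $g(\iota f)$ vanishes in $A_0$ and $e\,g(\iota f)\in N$.

Take $\Theta$ from Proposition~\ref{proptrace} and put $\Theta'=e^2g(\iota\Theta)$. Then $\Theta'\in N^2$ and $\varphi(\Theta')=\varphi'(\iota\Theta)=0$. As $g$ fixes $x_1$, we also have
\[\nu\big(\varphi(x_1\Theta')\big)=\nu\big(\varphi'(x_1\,\iota\Theta)\big)=-t^3.\]
By Proposition~\ref{propsyz}, $\varphi(x_1\Theta')\in\mf a_r\mc O+J^2$. Since $\nu(J^2)=0$, it follows that $\nu(\mf a_r)\neq0$. The ideal $\mf a_r$ is homogeneous, so we are done.
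\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Take $F_0$ from Proposition~\ref{propaffine}. Choose $D$ so that $F_0\in\Sym(P_{\leq D})$ and $\eta_0$ is nonzero on $P_{\leq D}$. Let $n=\dim X$, and choose a nonempty affine open $U\subset X$ with an \'etale map $(y_1,\dots,y_n):U\to\bb A^n$. Let $\Delta$ be an effective divisor such that $H^0(X,\mc O_X(\Delta))$ contains all polynomials of degree at most $D$ in the $y_i$. If $L$ is sufficiently ample, it has a nonzero section $s$ vanishing on $\Delta$.

\emph{Construction of $\theta_t$ and $F$.} The ideal $\mf d_r(X,L)$ is generated by the minors of finitely many nonzero matrices $M$. Choose a nonempty affine open $U'=\Spec\Lambda\subset U$ on which $s$ is nowhere zero, and over which each of these matrices factors as
\[M/s=M'M'',\]
with $M'$ having $k(M)$ columns. For this it suffices to invert a minor of size $k(M)$ that is nonzero on $X$.

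We view $\Spec C\subset\bb A^{870}$ as a subscheme of $\bb A^n$. Its translate by a general vector $c$ lies in the image of $U'$, and so lifts to $U'$. This gives a homomorphism $\Lambda\to C$, through which we extend $\eta_t$ to $\Lambda$. We identify the variables of $P$ with $y_1-c_1,\dots,y_{870}-c_{870}$, so that $P\to\Lambda\to C$ is the quotient map and $sP_{\leq D}\subset H^0(X,L)$. Define
\[\theta_t(a)=\eta_t(a/s)\quad\text{for }a\in H^0(X,L),\]
and let $F$ be the image of $F_0$ under the map $\Sym(P_{\leq D})\to\Sym H^0(X,L)$ induced by multiplication by $s$. Then $\theta_0\neq0$ and $F(\theta_t)=F_0(\eta_t)$, which proves (2).

\emph{Proof of (1).} By Lemma~\ref{lemschur}, over $K[t]_{(t)}$ the catalecticant form of $\eta_t$ on $C$ is the orthogonal sum of a nondegenerate form of rank $r-1$ and a form divisible by $t^2$. Let $k=k(M)\geq1$. The matrix $M(\theta_t)$ is obtained by pairing the rows of $M'$ with the columns of $M''$ under the orthogonal sum of $k$ copies of this form. Its minors of size $kr+1=k(r-1)+(k+1)$ are therefore divisible by $t^{2(k+1)}$, hence by $t^4$.

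\emph{The form $F$ vanishes on $\mf K_r(X,L)$.} Let $R$, $Y=\Spec A$ and $\theta$ be as in Section~\ref{subcactus}. By Nakayama's lemma, $A$ has $r$ generators as an $R$-module. We move $Y$ into $U$ by local translations, as in \cite[Section~2]{barriers}. On a local factor $A_j$ of $A$, supported at $p_j\in X$, the map to $X$ is given by a homomorphism
\[\widehat{\mc O}_{X,p_j}=K[[v_1,\dots,v_n]]\longrightarrow A_j,\qquad v_i\longmapsto a_i.\]
Choose a formal arc $v_i=\beta_i(\tau)\in\tau K[[\tau]]$ whose generic point lies in $U$, and send $v_i$ to $a_i+\beta_i(\tau)$ instead. Doing so for every $j$ extends $Y\to X$ to a morphism $\Spec A[[\tau]]\to X$, which takes $\Spec A((\tau))$ into $U$.

The pullback of $L$ to the semilocal scheme $\Spec A[[\tau]]$ is trivial. After choosing a trivialization, $\theta$ extends to a composition
\[\widetilde\theta:H^0(X,L)\longrightarrow A[[\tau]]\longrightarrow R[[\tau]],\]
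in which the second map is $R[[\tau]]$-linear. Over $R((\tau))$, the functional $f\mapsto\widetilde\theta(sf)$ on $P_{\leq D}$ is the restriction of one that factors through the algebra homomorphism $P\to A((\tau))$, and so has length at most $r$. Since $F_0\in\mf a_r$, we get $F(\widetilde\theta)=0$ in $R[[\tau]]\subset R((\tau))$. Setting $\tau=0$ gives $F(\theta)=0$.

Finally, an equation of integral dependence for $F$ over $\mf d_r(X,L)$ near $[\theta_0]$ would make $F(\theta_t)$ integral over the ideal $(t^4)$ of $K[t]_{(t)}$, by (1). This ideal is integrally closed, so (2) rules out such an equation.
\end{proof}

\end{document}
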